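# A short proof of the tree theorem for the slow-coloring game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahoney, Puleo and West proved that, among $n$-vertex trees, the cost of the slow-coloring game is minimized by the star and maximized by the path, and they found both extreme values. We give a self-contained proof of about one page. One rule for Lister gives the lower bound for all trees, including the star. The upper bound follows from a gluing lemma valid for all graphs. The same lemmas shorten the proof of their theorem on general graphs and give a closed formula for the cost of every forest.

## 1. Introduction

The *slow-coloring game* is played on a graph $G$. In each round Lister marks a nonempty set $M$ of uncolored vertices and scores $|M|$. Painter then colors an independent subset of $M$. We take this subset to be nonempty, since coloring nothing only repeats the position at a cost. The game ends when all vertices are colored. Lister maximizes the total score and Painter minimizes it. The score under optimal play is $\mathring s(G)$.

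For integers $k,m\ge0$, put
$$t_k=\binom{k+1}{2},\qquad u(m)=\max\{k:t_k\le m\}=\left\lfloor\frac{\sqrt{8m+1}-1}{2}\right\rfloor=\sqrt{2m}+O(1).$$
Our subject is the following theorem.

**Theorem 1** (Mahoney, Puleo and West [1]). *For every tree $T$ with $n$ vertices,*
$$n+u(n-1)=\mathring s(K_{1,n-1})\le \mathring s(T)\le \mathring s(P_n)=\lfloor 3n/2\rfloor .$$

### Previous proofs

The proof in [1] has three separate parts.

- The value of the star comes from a max–min recurrence for the join of a clique and an independent set. Solving it uses a lemma on $u(r-u(r))$ and cases according to whether $r+1$ is triangular.
- The lower bound for other trees is proved by cutting an edge. Small trees and small pieces are treated separately, and the rest needs a concavity estimate with rounding.
- The upper bound, in a form suggested by Zhu, first reduces to connected marked sets. It then averages over two replies and counts the odd components that each leaves.

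Puleo and West [2] gave a second proof. They classify the optimal moves on stars, derive an exact recurrence for forests, and deduce both bounds from it. Their lower bound needs a further numerical lemma.

Bonamy and Meeks [3] proved the upper bound and the star value for a different game, the interactive sum choice game. By [2], the two games have equal values on forests.

### What is new

The proof in Section 2 uses no outside results. It rests on two lemmas which, to my knowledge, are new.

- **Lemma 1** gives one Lister strategy for all forests, analyzed by counting edges. It proves the lower bound for stars and for all other trees at once, with no small cases, concavity estimate or numerical lemma.
- **Lemma 3** says that $\mathring s(G)-|V(G)|$ is subadditive when two arbitrary graphs are glued at a vertex. It reduces the upper bound to the three-vertex path, with no restriction on marked sets, averaging or parity count.

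The only identity for triangular numbers that the proof uses is $t_k-k=t_{k-1}$.

Some ingredients are borrowed. The threshold strategy in Lemma 2 is the natural one underlying [1–3]. The two ways of removing two vertices from a tree are those of [3], where each has its own case analysis. Treating a marked vertex as unmarked is a device from [2], which also proves the case of Lemma 3 that attaches the leaves of a stem. Lemma 3 is an analogue of the cut-vertex formula for sum list coloring [4].

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves the other headline theorem of [1], the general bounds with their equality cases. Section 4 gives the formula for forests.

## 2. Proof of Theorem 1

A vertex is *rejected* in a round if it is marked but not colored. Each vertex is colored exactly once, so the score is $|V(G)|$ plus the number of rejections. Thus
$$w(G)=\mathring s(G)-|V(G)|$$
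is the number of rejections under optimal play. We regard colored vertices as deleted.

A *stem* of a forest is a vertex with at least one leaf neighbor and at most one non-leaf neighbor. Every forest with an edge has a stem: take the second vertex of a longest path.

**Lemma 1.** *If a forest $F$ has at least $t_k$ edges, then $w(F)\ge k$.*

*Proof.* Use induction on $k$, the case $k=0$ being trivial. Lister marks a stem $v$ and $k$ of its leaf neighbors, or all of them if there are fewer than $k$. The marked set contains an edge, so some vertex is rejected.

If Painter's reply deletes at most $k$ edges, then at least $t_k-k=t_{k-1}$ edges remain, and induction gives $k-1$ more rejections. Otherwise Painter has colored $v$ and $\deg v>k$. Then $k$ leaves were marked, and all of them were rejected. ∎

**Lemma 2.** *If $m<t_{k+1}$, then $w(K_{1,m})\le k$.*

*Proof.* Use induction on $k$; if $k=0$ there are no edges. Painter colors every marked vertex until the center is first marked.

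If at most $k$ leaves are marked with the center, she colors the center. This rejects at most $k$ vertices, and no edges remain. Otherwise she colors the marked leaves and rejects only the center. Fewer than $t_{k+1}-(k+1)=t_k$ leaves remain, so by induction she needs at most $k-1$ more rejections. ∎

**Lemma 3 (gluing).** *If the graphs $G_1$ and $G_2$ have no common vertex except possibly $v$, then*
$$w(G_1\cup G_2)\le w(G_1)+w(G_2).$$

*Proof.* Painter keeps an imagined game on each $G_i$ and plays optimally in both. When Lister marks $M$, she looks up her reply to $M\cap V(G_i)$ in each game. A game in which nothing is marked skips the round.

If neither reply rejects $v$, she plays both. If one of them rejects $v$, she plays that one, and in the other game she replies as though $v$ had not been marked.

Either way, a common vertex is colored in both games or in neither. So the set she colors meets each $G_i$ in exactly the reply played there, and hence is independent in $G_1\cup G_2$. Every real rejection is a rejection in at least one imagined game. ∎

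**Proof of Theorem 1.** Since $T$ has $n-1$ edges, Lemma 1 gives $w(T)\ge u(n-1)$. By Lemma 2, equality holds for the star.

We prove $w(T)\le\lfloor n/2\rfloor$ by induction on $n$. Lemma 2 covers $n\le2$ and also gives $w(K_{1,2})\le1$. For $n\ge3$, take a stem. If it has at least two leaf neighbors, remove two of them. Otherwise it has degree $2$, and we remove it together with its leaf. In both cases a tree $T'$ on $n-2$ vertices remains, and $T$ is obtained by gluing $K_{1,2}$ to $T'$ at one vertex. By Lemma 3,
$$w(T)\le w(T')+1\le\lfloor n/2\rfloor .$$

Finally, marking all of $P_n$ forces at least $n-\lceil n/2\rceil=\lfloor n/2\rfloor$ rejections. Altogether,
$$u(n-1)=w(K_{1,n-1})\le w(T)\le w(P_n)=\lfloor n/2\rfloor .$$
Adding $n$ gives the theorem. ∎

## 3. The bounds for general graphs

Let $\alpha$ denote the independence number, and let $\rho(G)$ be the maximum of $|V(H)|/\alpha(H)$ over subgraphs $H$ of $G$ with at least one vertex.

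**Theorem 2** ([1]). *Let $G$ have $n\ge1$ vertices and independence number $a$. Then*
$$\frac{n}{2a}+\frac12\le\frac{\mathring s(G)}{n}\le\rho(G).$$
*Equality holds in the upper bound if and only if $G$ has no edges. If $G$ is a regular complete multipartite graph, equality holds in the lower bound if and only if $G$ has one part or $a\le2$.*

The two Painter strategies below are those of [1], included for completeness. The saving is in the strict inequality for $a\ge3$. In [1] it depends on the exact cost of the join of a clique and an independent set. Here it needs only $w(K_{1,3})\ge2$.

*Proof.* **Upper bound.** Painter always colors a largest independent subset $I$ of $M$, so $|M|\le\rho(G)|I|$. Summing over the rounds gives the bound. In the last round $I=M$, so equality forces $\rho(G)=1$, which means that $G$ has no edges. An edgeless graph attains both bounds.

**Lower bound.** Let $g(x)=x(x+a)/(2a)$. We must show that $\mathring s(G)\ge g(n)$. Lister always marks all remaining vertices. If $x$ remain and Painter colors $i$ of them, then $1\le i\le\min(a,x)$, and the round scores
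$$x=g(x)-g(x-i)+\frac{(a-i)(2x-i)}{2a}.\tag{1}$$
Summing shows that the total is at least $g(n)$. It is strictly greater if some round has $i<a$.

**Strictness for $p\ge2$ parts of size $a\ge3$.** Lister marks everything for $p-2$ rounds. If Painter colors fewer than $a$ vertices in one of these rounds, Lister continues to mark everything and exceeds $g(n)$ by (1).

Otherwise Lister has scored $g(n)-g(2a)$, and $K_{a,a}$ remains. Since $g(2a)=3a$, it suffices to show that $w(K_{a,a})>a$. Lister marks $a-1$ vertices on each side, forcing at least $a-1$ rejections. Painter colors on one side only, so an induced $K_{1,3}$ survives. There Lemma 1 forces two more rejections.

**Equality for $a\le2$.** Suppose the uncolored graph has $p$ nonempty parts, of which $q$ have size $2$. Give it the potential $t_p+t_q$.

- If both vertices of a part are marked, Painter colors them. The potential falls by $p+q\ge|M|$.
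- Otherwise, if a part of size $1$ is marked, she colors it. The potential falls by $p\ge|M|$.
- Otherwise she colors any marked vertex. The potential falls by $q\ge|M|$.

So the score is at most the initial potential. For a regular graph with $p$ parts this is $a\,t_p=g(n)$. ∎

## 4. A formula for every forest

Lemmas 2 and 3 already give an optimal Painter strategy on every forest. Define
$$\varphi(F)=\min_D\sum_{v\in V(F)}u\bigl(d_D^+(v)\bigr),$$
where $D$ ranges over the orientations of $F$ and $d_D^+$ denotes outdegree.

**Theorem 3.** *For every forest $F$, we have $\mathring s(F)=|V(F)|+\varphi(F)$.*

*Proof.* An orientation partitions the edges into stars, each consisting of the edges that leave one vertex. Build each component of $F$ by adding its stars one at a time, keeping the union connected. Since $F$ has no cycle, each new star meets the previous union in exactly one vertex. Lemmas 2 and 3 give $w(F)\le\varphi(F)$.

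For the converse we use the following observation.

$(*)$ Redirecting a pendant edge toward its leaf never increases the sum, since it saves $1$ at the leaf and costs at most $1$ at the other end.

Use induction on $|V(F)|$, the edgeless case being trivial. Let $v$ be a stem of degree $d$, and put $k=u(d)$. Then $v$ has at least $\max(1,d-1)\ge k$ leaf neighbors. Lister marks $v$ and $k$ of them. By induction, it suffices to show that Painter's reply lowers $\varphi$ by at most the number of vertices she rejects.

If she colors $v$, she rejects $k$ vertices. Directing all edges at $v$ away from $v$ shows that $\varphi(F)\le\varphi(F-v)+k$.

Otherwise she rejects $v$ and colors a set $I$ of at most $k$ leaves. By $(*)$, some optimal orientation of $F-I$ directs all edges between $v$ and its remaining leaf neighbors away from $v$. Extend it to $F$ by directing the edges from $v$ to $I$. Now $v$ has outdegree $x\in\{d-1,d\}$, and the sum has grown by the number of triangular numbers among $x-|I|+1,\dots,x$.

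These are at most $k$ consecutive integers, and they lie in $[d-k,d]\subseteq[t_{k-1},t_{k+1})$. They cannot include both $t_{k-1}$ and $t_k$, which differ by $k$. Hence $\varphi(F)\le\varphi(F-I)+1$. ∎

Theorem 3 is a closed form of the recurrence that is the main theorem of [2]. To recover that recurrence, let $v$ be a stem, let $R$ be its set of leaf neighbors, and put $r=|R|$. If $v$ has a non-leaf neighbor $z$, then $(*)$ and the two directions of $vz$ give
$$w(F)=\min\bigl\{\,w(F-R-v)+u(r+1),\ \ w(F-R)+u(r)\,\bigr\}.$$
This also holds when $v$ has no other neighbor, since its component is then a star contributing $u(r)$.

By Theorem 3, $0\le w(F-R)-w(F-R-v)\le1$. Therefore
$$w(F)=\begin{cases}w(F-R)+u(r)&\text{if } r+1 \text{ is triangular},\\ w(F-R-v)+u(r)&\text{otherwise},\end{cases}$$
which is the recurrence of Puleo and West.
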